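\documentclass[prl,aps,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Exponents and critical dimension of the non-Fermi liquid fixed point\\
in a weakly imbalanced Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-component Fermi gas with unequal populations has a non-Fermi liquid fixed point at the onset of Larkin--Ovchinnikov--Fulde--Ferrell pairing, known so far to lowest order in $\epsilon=d-1$. We expand in the polarization $\cP$ instead, and obtain the exponents $\eta$, $z$ and $\nu$ at order $\cP^{d-1}$ for all $1<d<2$. The dynamical exponent exceeds one. Resumming the expansion near two dimensions, we find that the fixed point merges with a multicritical one at $d_c\simeq2-(2/\pi)\sqrt{\cP}$ and disappears. In $d=2$ the pairing wavevector consequently exceeds the Fermi surface mismatch, by a fraction $0.176\,\cP^{6/5}$, and the $\omega^{2/3}$ non-Fermi liquid of $t$-matrix theory is not reached.
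\end{abstract}
\maketitle

The populations of two hyperfine states in an atomic Fermi gas can be set independently~\cite{expts}, so one can ask how pairing begins when two Fermi surfaces do not match. One possibility is the Larkin--Ovchinnikov--Fulde--Ferrell (LOFF) state, in which pairs condense at finite momentum~\cite{FF,LO}. The approach to this state at zero temperature is unusual among metallic quantum critical points. In an isotropic gas the pair field softens on a whole sphere of wavevectors~\cite{samokhin}. For $d\le2$, mean-field theory places this sphere at the mismatch $Q=K_{F,a}-K_{F,b}$ of the Fermi wavevectors of the species $a$ and $b$, exactly where the pair susceptibility is nonanalytic.

James and Lamacraft~\cite{JL} located the corresponding fixed point by a renormalization group calculation in $d=1+\epsilon$. They found that the quasiparticle pole is replaced by a power law in the spectral function,
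\begin{equation}
A(K_F,\omega)\sim\omega^{\eta-1}.
\end{equation}
They computed $\eta$ to lowest order in $\epsilon$, and argued that the result extends to $d=2$ when the polarization $\cP=(n_a-n_b)/(n_a+n_b)$ is small.

Later work in two dimensions found instead a self energy proportional to $\omega^{2/3}$. This was obtained for hot spots of an anisotropic Fermi surface, both at one loop~\cite{piazza} and in an expansion about $d=5/2$~\cite{pimenov}, and recently for the isotropic gas in a $t$-matrix approximation~\cite{pirolo}. In the closely related problem of $2k_F$ density waves the same one-loop law~\cite{holder} is known not to be self-consistent. Altshuler, Ioffe and Millis found power-law divergent $1/N$ corrections and argued for a first order transition~\cite{AIM}. S\'ykora, Holder and Metzner showed that a momentum-independent non-Fermi liquid self energy displaces the peak of the susceptibility~\cite{SHM}, although flattening of the Fermi surface may restore it~\cite{SHM,halbinger}. An isotropic Fermi surface cannot flatten. None of these works follows the fixed point of Ref.~\cite{JL} away from $d=1$, and that is what we do here.

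We obtain three results, using the small parameter
\begin{equation}\label{lambda}
\lambda=(Q/K_F)^{d-1}\simeq(2\cP/d)^{d-1},
\end{equation}
where $K_F$ is the mean Fermi wavevector. First, at order $\lambda$ and with no expansion in $\alpha\equiv\epsilon/2$, the anomalous, dynamical and correlation length exponents are
\begin{gather}
\eta=\kappa-\eta',\qquad z=1+\kappa-2\eta',\qquad \nu^{-1}=\alpha+\kappa-\kappa_r,\label{exponents}\\
\kappa=\frac{\lambda\alpha}{\pi}\tan\pi\alpha,\qquad
\eta'=\frac{\lambda\alpha^2(1-\alpha)}{\pi}\int_0^\pi\frac{\sin^2\theta}{\cos^2\alpha\theta}\,d\theta,\label{kappa}
\end{gather}
with $\kappa_r$ given in Eq.~(\ref{kappar}). Second, close to two dimensions these expressions are replaced by $z-1\simeq\eta$ and
\begin{equation}\label{main}
\eta\,(2-d-\eta)=\frac{\cP}{\pi^2}.
\end{equation}
The smaller root continues the fixed point of Ref.~\cite{JL}, and the larger one is multicritical. They annihilate at
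\begin{equation}\label{dc}
d_c\simeq2-\frac{2}{\pi}\sqrt{\cP},
\end{equation}
beyond which there is no critical point at wavevector $Q$. Third, in $d=2$ the pair susceptibility of the nearly unstable normal state peaks at $|\vect q|\simeq Q(1+0.176\,\cP^{6/5})$.

These are asymptotic results for $\cP\to0$, controlled by diagrammatic power counting. Like those of Refs.~\cite{JL,pirolo} they concern the normal state and its continuous instability. We do not compare its energy with those of ordered states.

We use the Hamiltonian
\begin{equation}
\mathcal H=\sum_{\vect K,\,j=a,b}\Big(\frac{\vect K^2}{2m}-\mu_j\Big)\psi_j^\dagger(\vect K)\psi_j(\vect K)
+V\int d^dr\,\psi_b^\dagger\psi_a^\dagger\psi_a\psi_b ,\qquad V<0,
\end{equation}
and return to unequal masses at the end. The densities are held fixed, so $K_{F,a}$ and $K_{F,b}$ are the exact Fermi wavevectors.

\emph{Expansion in the polarization.}
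We measure momenta in units of $Q$ and energies in units of $v_FQ$. Take an $a$ fermion moving along the unit vector $\vect n$, a distance $k$ outside its Fermi surface. In a pair of momentum $\vect q$ its partner lies a distance $k+x$ outside the minority surface, where
\[
x=1-\vect q\cdot\vect n+\mathcal O(Q/K_F).
\]
Now decouple the interaction with a pair field $\Delta$. To the same accuracy, scattering from $\Delta$ leaves $\vect n$ unchanged, as in quasiclassical theory~\cite{eilenberger}. Each fermion loop is therefore a one-dimensional loop, integrated over $\vect n$ with weight $K_F^{\epsilon}$. An integral over a pair momentum has transverse weight $Q^\epsilon$. It follows that the action for $\Delta$ has an overall factor $1/\lambda$, and that a correction with $n$ independent pair momenta is of order $\lambda^n$. Thus $\lambda$ is a Ginzburg number, and it plays the part of $1/N$ without any added flavors. The critical coupling is weak, of order $1/\ln(1/\cP)$. Modes with $|\vect q|\gg1$ give Fermi liquid corrections of at most this order, which we absorb into $v_F$, $V$ and the normalization of the fields.

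With $G_j=(i\omega-k)^{-1}$, the bubble for a single direction is
\begin{equation}\label{bubble}
\Pi(x,\Omega)=\int\frac{dk\,d\omega}{2\pi}\,G_a(k,\omega)G_b(k+x,\Omega-\omega)=\ln\frac{\Lambda}{|w|},\qquad w=x+i\Omega ,
\end{equation}
where $\Lambda$ is a cutoff. The ladder sum of these bubbles gives the vertex $-(2\pi)^dv_FK_F^{-\epsilon}D$, with
\begin{equation}\label{D}
D^{-1}(\vect q,\Omega)=r+\int d\vect n\,\ln\frac{|w|}{1-\hat{\vect q}\cdot\vect n}.
\end{equation}
Here $d\vect n$ is the element of solid angle and $r\propto|V|^{-1}-|V_c|^{-1}$. Writing $\zeta=k+i\omega$, the self energy at order $\lambda$ is
\begin{equation}\label{Sigma}
\Sigma_a(\zeta)=\frac{\lambda}{2\pi}\int d^2w\,\frac{\bar D(w)}{\zeta+w},\qquad
\bar D(w)=\int d^\epsilon q_\perp\,D(\vect q,\Omega),
\end{equation}
where $\vect q_\perp$ is perpendicular to $\vect n$ and $d^2w=dx\,d\Omega$. For the other species $\Sigma_b(\zeta)=-\Sigma_a(-\zeta)$. We subtract $\Sigma_j(0)$ to keep the Fermi surfaces fixed.

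Conservation of particle number forbids a single pair line from crossing the bubble. The only correction to $D^{-1}$ at order $\lambda$ is therefore the insertion of $\Sigma$. At zero external frequency the two species contribute equally, giving
\[
\Pi_1(x,0)=\frac{\lambda}{2\pi^2}\int d^2w'\,\frac{\bar D(w')}{w'}\int\frac{\zeta\,d^2\zeta}{\zeta^{*2}(\zeta+w')(\zeta+x)} .
\]
We use partial fractions and $\int d^2\zeta\,\zeta^{*-2}(\zeta+w)^{-1}=-\pi/w^*$, in which the angular integral is done first. Since $\bar D$ is even in frequency only the real part survives, and the correction to $D^{-1}$ is
\begin{equation}\label{box}
[D^{-1}(\vect q,0)]_1=\frac{\lambda}{\pi}\int d\vect n\int d^2w'\,\bar D(w')\,\frac{\Omega'^2}{|w'|^2\,|w'-x|^2}.
\end{equation}

\emph{Critical exponents.}
Let $p=|\vect q|-1$ and $s=-p+i\Omega=|s|e^{i\theta}$. Let $u=\vartheta^2/2$, where $\vartheta$ is the angle between $\vect q$ and $\vect n$. The singular terms come from small $p$ and $u$, for which
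\[
w=s+u,\qquad \int d\vect n\to c\int_0^\infty du\,u^{\alpha-1},\qquad c=\frac{(2\pi)^\alpha}{\Gamma(\alpha)} .
\]
All the angular integrals follow from
\begin{equation}\label{master}
\int_0^\infty\frac{u^{\alpha-1}du}{u+s}=\frac{\pi s^{\alpha-1}}{\sin\pi\alpha}.
\end{equation}
Integrating this once with respect to $s$ turns Eq.~(\ref{D}) into
\begin{equation}\label{Dcrit}
D^{-1}=r+\frac{\pi c}{\alpha\sin\pi\alpha}\,|s|^\alpha\cos\alpha\theta,\qquad|\theta|\le\pi .
\end{equation}
For $d<2$ the cosine is positive, so the instability occurs at $r=0$ and $p=0$. At that point Eq.~(\ref{Sigma}) becomes
\begin{equation}
\Sigma_a(\zeta)=\frac{\lambda\alpha}{2\pi}\int d^2s\,\frac{(s+\zeta)^{\alpha-1}}{|s|^\alpha\cos\alpha\theta}.
\end{equation}

The term linear in $\zeta$ contains a logarithm $L=\ln(1/|\zeta|)$ from the range $|\zeta|\ll|s|\ll1$. It has two parts. Away from the branch cut we differentiate the numerator and use
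\[
\int_{-\pi}^{\pi}\frac{\cos(2-\alpha)\theta}{\cos\alpha\theta}\,d\theta
=\int_{-\pi}^{\pi}\sin2\theta\tan\alpha\theta\,d\theta
=-2\alpha\int_0^\pi\frac{\sin^2\theta}{\cos^2\alpha\theta}\,d\theta ,
\]
which gives $\eta'\zeta L$. A nonzero $\omega$ also moves the cut, across which $s^{\alpha-1}$ jumps by $-2i|s|^{\alpha-1}\sin\pi\alpha$. This gives $-i\kappa\omega L$. Here $\eta'$ and $\kappa$ are the quantities in Eq.~(\ref{kappa}). Hence
\begin{equation}\label{G}
G^{-1}=i\omega\,[1+(\kappa-\eta')L]-k\,[1+\eta'L].
\end{equation}

The coefficients of these logarithms cannot run. The pairing vertex can be absorbed into $\Delta$, and the velocity into the unit of frequency, while isotropy and Luttinger's theorem fix the shapes and radii of the Fermi surfaces. The logarithms therefore exponentiate, to $G^{-1}(0,\omega)\propto\omega^{1-\eta}$ and $G^{-1}(k,0)\propto k^{1-\eta'}$. This gives $\eta$ and $z=(1-\eta')/(1-\eta)$ as stated in Eq.~(\ref{exponents}). Rescaling $k$ and $\omega$ in the bubble multiplies it by $1-(\eta+\eta')L$, so that $D^{-1}(p,0)\propto|p|^{\alpha+\kappa}$.

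To find $\nu$ we replace $D$ by $D-rD^2$ in Eq.~(\ref{box}). For small external $p$ the term linear in $r$ is
\[
-\frac{\lambda r c^2}{\pi}\int d^2s\,D^2(s)\int_0^\infty\!\!\int_0^\infty
\frac{(uu')^{\alpha-1}\,\Omega^2\,du\,du'}{|s+u'|^2\,|s+u'-u|^2}\equiv-r\kappa_r\ln\frac1{|p|} .
\]
Take $\Omega>0$ and put $\phi=\arg(s+u')$. By Eq.~(\ref{master}),
\[
\int_0^\infty\frac{\Omega\,u^{\alpha-1}du}{|s+u'-u|^2}=\frac{\pi}{\sin\pi\alpha}\,|s+u'|^{\alpha-1}\sin[(1-\alpha)(\pi-\phi)] .
\]
For $|s|=1$ we have $u'=\sin(\theta-\phi)/\sin\phi$, $|s+u'|=\sin\theta/\sin\phi$ and $\Omega\,du'/|s+u'|^2=-d\phi$. The result is the convergent integral
\begin{equation}\label{kappar}
\kappa_r=\frac{2\lambda\alpha^2\sin\pi\alpha}{\pi^2}\int_0^\pi d\theta\int_0^\theta d\phi\,
\frac{\sin[(1-\alpha)(\pi-\phi)]}{\cos^2\alpha\theta}
\left[\frac{\sin^2\phi}{\sin\theta\,\sin(\theta-\phi)}\right]^{1-\alpha}.
\end{equation}
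Balancing $r|p|^{\kappa_r}$ against $|p|^{\alpha+\kappa}$ completes Eq.~(\ref{exponents}). On the Fermi liquid side the residue vanishes as $r^{\eta z\nu}$.

The critical state differs from a Luttinger liquid in having $z>1$. Indeed
\begin{equation}
z-1=\frac{\lambda\alpha^2}{\pi}\int_0^\pi\frac{\cos2\theta+2\alpha\sin^2\theta}{\cos^2\alpha\theta}\,d\theta>0,
\end{equation}
because $\int_0^\pi f\cos2\theta\,d\theta=\frac12\int_0^\pi f''\sin^2\theta\,d\theta$ and $f=\sec^2\alpha\theta$ is convex. The effective mass therefore diverges at the transition. As an example, $d=3/2$ gives $\eta=(\frac{3}{4\pi}-\frac3{16})\lambda$ and $z-1=(\frac5{4\pi}-\frac38)\lambda$.

For small $\epsilon$, still with $\lambda\ll1$, we find
\begin{equation}
\eta\simeq\frac{\lambda\epsilon^2}{8},\qquad z-1\simeq\frac{\lambda\epsilon^3}{8},\qquad\nu^{-1}\simeq\frac\epsilon2-\frac{\lambda\epsilon^2}{4}.
\end{equation}
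In the last of these the regions $\phi\to\theta$ and $\theta\to\pi$ each contribute $\lambda\alpha^2$ to $\kappa_r$. The departure from $z=1$ lies beyond the order of Ref.~\cite{JL}. In terms of the fixed point coupling $g_\star=-\epsilon\sqrt\lambda/2$ found there, we have $\eta=g_\star^2/2$. This is twice the value in the preprint version of Ref.~\cite{JL}, and it agrees with the weak coupling exponent of a Luttinger liquid with $g=V/2\pi v_F$~\cite{giamarchi}.

\emph{Approach to two dimensions.}
Define $\delta_0=\pi(2-d)/2$. As $\delta_0\to0$ we find $\eta'\to\lambda/4$, whereas $\kappa\simeq\lambda/2\pi\delta_0$ diverges. The reason is that for $p>0$ and $|\Omega|\ll p$, Eq.~(\ref{Dcrit}) at $r=0$ reads
\begin{equation}\label{wedge}
D^{-1}\simeq2\pi c\,p^\alpha\Big(\delta_0+\frac{|\Omega|}{2p}\Big).
\end{equation}
The static amplitude $\delta_0$ is small, and we shall see that it receives a correction of order $\kappa$. For $\delta_0\sim\sqrt\lambda$ it must therefore be found self-consistently. We do this with dressed lines in the lowest order diagrams, and show afterwards that the remaining diagrams are smaller.

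According to Eq.~(\ref{wedge}), $\bar D$ at frequency $\Omega$ is dominated by $p\gtrsim|\Omega|/\delta_0$. This greatly exceeds the values $|x|\sim|\Omega|$ that matter in Eqs.~(\ref{Sigma}) and (\ref{box}). We may thus set $x=0$ in $\bar D$, which drops only terms that, like $\eta'$, lack the factor $1/\delta_0$. The $x$ integral in Eq.~(\ref{Sigma}) then gives a local self energy, as in the electron--phonon problem~\cite{migdal}:
\begin{equation}\label{local}
G^{-1}=iy(\omega)-k,\qquad
\frac1Z\equiv\frac{dy}{d\omega}=1+\lambda c\int_0^\infty dp\,p^{\alpha-1}D(p,\omega).
\end{equation}
The dressed bubble is
\[
\Pi(x,\Omega)=\re\int_{|\Omega|/2}\frac{2\,d\omega}{y(\omega+\Omega/2)+y(\omega-\Omega/2)+ix}.
\]
Its integrand has weight $2\pi$ when integrated over $x$, whatever the function $y$. The damping term in $D^{-1}$ therefore remains $\pi c\,p^{\alpha-1}|\Omega|$. If $D^{-1}$ vanishes at $p=0$, its static part is, by Eq.~(\ref{master}),
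\begin{equation}\label{static}
D^{-1}(p,0)=-\frac{2\pi c}{\sin\pi\alpha}\int_0^\infty dy\,Z(y)F'(y),\qquad
F(y)=\frac{1}{2\alpha}\re\big[(-p-2iy)^\alpha-(-2iy)^\alpha\big].
\end{equation}

We now write $D^{-1}(p,0)=2\pi c\,Z(p)\,p^\alpha\delta(p)$ for $p>0$, and $\gamma(y)=d\ln Z/d\ln y$. Since $\gamma$ will be of order $\sqrt\lambda$, the variation of $Z$ matters only where the leading term is anomalously small. This happens in Eq.~(\ref{static}), where the constant $Z(p)$ multiplies $F(0)\simeq\delta_0p^\alpha$. In the remainder, proportional to $Z(y)-Z(p)$, we set $\alpha=1/2$ and integrate by parts. Differentiating Eq.~(\ref{local}) supplies a second equation, and together they read
\begin{align}
\delta(p)&=\delta_0-\int_0^\infty\frac{dy}{y}\,W(2y/p)\,\gamma(y),\qquad
W(\tau)=\sqrt{\tau/2}-\im\sqrt{1+i\tau},\label{eqdelta}\\
\gamma(y)&=\frac{\lambda}{2\pi}\int_0^\infty\frac{dp}{p}\,\frac{y/2p}{[\delta(p)+y/2p]^2}.\label{eqgamma}
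\end{align}
The kernel $W$ is positive, because $(\im\sqrt{1+i\tau})^2=(\sqrt{1+\tau^2}-1)/2<\tau/2$. Euler's beta integral gives its Mellin transform for $|\re\sigma|<1/2$:
\begin{equation}\label{mellin}
\hat W(\sigma)=\int_0^\infty d\tau\,\tau^{\sigma-1}W(\tau)
=\sin\frac{\pi\sigma}{2}\,\frac{\Gamma(\sigma)\,\Gamma(-\frac12-\sigma)}{\Gamma(-\frac12)},\qquad \hat W(0)=\frac\pi2 .
\end{equation}

At a fixed point $\delta$ and $\gamma$ are constants, and $\eta\simeq z-1=\gamma$. Equations (\ref{eqdelta}) and (\ref{eqgamma}) reduce to $\delta=\delta_0-\pi\gamma/2$ and $\gamma=\lambda/2\pi\delta$, so that
\begin{equation}\label{roots}
\delta_\pm=\tfrac12\Big(\delta_0\pm\sqrt{\delta_0^2-\lambda}\Big).
\end{equation}
In this regime $\lambda\simeq\cP$, and Eqs.~(\ref{main}) and (\ref{dc}) follow. For $\delta_0\gg\sqrt\lambda$ the root $\delta_+$ matches Eq.~(\ref{exponents}). The mechanism is a positive feedback: the fermion anomalous dimension softens the pair modes with $|\vect q|>Q$, and softer modes increase the anomalous dimension.

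For $d>d_c$ these equations have no critical solution of any kind, whether scale invariant or not. Stability of the normal state requires $\delta(p)>0$. Let $M=\limsup_{p\to0}\delta(p)$, so that $0\le M\le\delta_0$. For every $M'>M$, Eq.~(\ref{eqgamma}) gives $\liminf_{y\to0}\gamma\ge\lambda/2\pi M'$. Since $W>0$, Eq.~(\ref{eqdelta}) then gives $M\le\delta_0-\lambda/4M'$. Letting $M'\to M$ shows that $M>0$ and
\begin{equation}
\delta_0\ge M+\frac{\lambda}{4M}\ge\sqrt\lambda .
\end{equation}
The argument is unchanged by irrelevant terms in Eq.~(\ref{eqdelta}), as these vanish for $p\to0$. In particular it covers $d=2$.

To classify the fixed points we perturb $\delta(p)$ by a term proportional to $p^\sigma$, which is relevant if $\re\sigma<0$. Linearizing Eq.~(\ref{eqgamma}) produces the integral $2\int_0^\infty d\tau\,\tau^{-\sigma}(1+\tau)^{-3}=\Gamma(1-\sigma)\Gamma(2+\sigma)$. The allowed exponents are therefore the solutions of
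\begin{equation}\label{R}
R(\sigma)\equiv\frac{\lambda}{2\pi\delta^2}\,(4\delta)^{-\sigma}\,\Gamma(1-\sigma)\Gamma(2+\sigma)\hat W(\sigma)=1 .
\end{equation}
As the Mellin transform of a positive kernel, $R$ is convex and obeys $|R(\sigma)|\le R(\re\sigma)$. It diverges at $\sigma=\pm1/2$, and for $\delta\sim\sqrt\lambda$ it is small at $\sigma=-1/4$. There are thus exactly two real roots, and no complex ones in the strip between them. The first lies close to the pole $\hat W\simeq[\sqrt2(\sigma+\frac12)]^{-1}$ and describes the tuning of $V$. It gives
\begin{equation}\label{nu}
\nu^{-1}\simeq\frac12-\frac{\lambda}{4\sqrt2\,\delta^{3/2}},
\end{equation}
so that $\nu\simeq2+2\cP^{1/4}$ at $d_c$. The second root has the sign of $1-R(0)=1-\lambda/4\delta^2$. It is irrelevant at $\delta_+$, relevant at $\delta_-$, and marginal where the two meet.

Equation (\ref{nu}) provides a check on the local approximation, which was not used in Eq.~(\ref{kappar}). As $\alpha\to1/2$ that integral is dominated by small $\psi=\pi-\theta$, and the $\phi$ integral tends to $\pi/(2\sqrt\psi)$. Then
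\[
\kappa_r\simeq\frac{\lambda}{4\pi}\int_0^\infty\frac{d\psi}{\sqrt\psi\,(\delta_0+\psi/2)^2}=\frac{\lambda}{4\sqrt2\,\delta_0^{3/2}},
\]
in agreement with Eq.~(\ref{nu}).

Just above $d_c$ we set $\delta_0=\sqrt\lambda\cos\chi$ and $\delta(p)=\frac12\sqrt\lambda\,[1+h(p)]$, with $\chi$ and $h$ small. A gradient expansion of Eqs.~(\ref{eqdelta}) and (\ref{eqgamma}) gives
\begin{equation}
R'(0)\,\frac{dh}{d\ln p}=h^2+\chi^2,\qquad R'(0)\simeq\tfrac12\ln\frac1\cP .
\end{equation}
Approximate scaling therefore persists down to $\ln p\simeq-(\pi/2\chi)\ln(1/\cP)$, where $\chi^2\simeq2(d-d_c)/(2-d_c)$. This essential singularity is the usual sign of fixed point annihilation~\cite{kaplan}.

\emph{Two dimensions.}
For $d=2$ we have $\lambda\simeq\cP$ and $\delta_0=0$, so we need the next term in Eq.~(\ref{D}). The angular integral is elementary:
\begin{equation}\label{D2}
\frac{D^{-1}}{2\pi}=\rho+\re\ln\Big[1+i\Omega+\sqrt{(1+i\Omega)^2-\vect q^2}\Big]\simeq\rho+p+\re\sqrt{2s},
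\end{equation}
where $\rho=r/2\pi$. The static minimum at $p=0$ is the known mean-field result~\cite{sheehy}. For $\rho^{3/2}\ll|\Omega|\ll1$,
\begin{equation}\label{Dbar2}
\bar D(\Omega)=\frac1\pi\int_0^\infty\frac{d\vartheta}{\rho+\vartheta^2/2+|\Omega|/\vartheta}\simeq\frac{4}{3\sqrt3}\,|2\Omega|^{-1/3}.
\end{equation}
Equation (\ref{local}) then gives $i\Sigma=\lambda(2\omega)^{2/3}/\sqrt3$, the power law of Refs.~\cite{piazza,pirolo}. It would exceed $\omega$ only for $\omega\lesssim\lambda^3$.

The pair propagator is affected much sooner. When $\bar D$ is independent of $x'$, the $x'$ integral in Eq.~(\ref{box}) is a convolution of two Lorentzians, equal to $2\pi|\Omega'|/(x^2+4\Omega'^2)$. Using Eq.~(\ref{master}) with $c=\sqrt2$ we obtain
\begin{equation}\label{corr2}
[D^{-1}(p,0)]_1=2\sqrt2\,\pi\lambda\int_0^\infty d\Omega\,\bar D(\Omega)\,\im(-p-2i\Omega)^{-1/2}.
\end{equation}
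We insert Eq.~(\ref{Dbar2}) and absorb the value at $p=0$ into $\rho$. With this subtraction, and for $p>0$,
\[
\int_0^\infty d\tau\,\tau^{-1/3}\,\im(-p-i\tau)^{-1/2}=\tfrac12B(\tfrac23,-\tfrac16)\,p^{1/6},
\]
where $B$ is the beta function. Hence
\begin{equation}\label{shape}
\frac{D^{-1}(p,0)}{2\pi}=\rho+p-C\lambda\,p^{1/6},\qquad
C=\sqrt{\frac{8}{3\pi}}\;\Gamma(\tfrac23)\Gamma(\tfrac56)\simeq1.408 .
\end{equation}
A relative correction to the linear term growing as $p^{-5/6}$ was found for the $2k_F$ problem in Ref.~\cite{AIM}. What we add is that the expansion remains controlled when this correction is of order one. Equation (\ref{shape}) therefore locates the new minimum,
\begin{equation}\label{pstar}
p_\star=(C\lambda/6)^{6/5}\simeq0.176\,\cP^{6/5},
\end{equation}
at which $D^{-1}/2\pi=\rho-5p_\star$.

To check this, let $\rho=(5+t)p_\star$ and take $\cP\to0$ at fixed $t>0$. For $p\sim p_\star$, Eq.~(\ref{corr2}) is dominated by $\Omega\sim p_\star$. By Eq.~(\ref{Dbar2}) these frequencies involve pair modes with $p'\sim p_\star^{2/3}\gg p_\star$, whose propagator is changed only by a fraction $\lambda p'^{-5/6}\sim\lambda^{1/3}$. The strongly modified modes, with $p'\sim p_\star$, matter only for $\Omega\lesssim p_\star^{3/2}$. They contribute $\mathcal O(\lambda p_\star^{1/2})=\mathcal O(\lambda^{2/5}p_\star)$ to Eq.~(\ref{corr2}), up to a logarithm. Finally, for $p\le0$ the correction is at most of order $\lambda\max(|p|,p_\star^{3/2})^{1/6}$. It competes with $\sqrt{2|p|}$, and so lowers $D^{-1}/2\pi$ below $\rho$ by only $o(p_\star)$.

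The normal state thus becomes unstable before $\rho$ reaches zero. The $\omega^{2/3}$ law is cut off at $\omega\sim\lambda^{9/5}\gg\lambda^3$, where it is still a small correction. From Eqs.~(\ref{local}) and (\ref{shape}), the critical part of the quasiparticle residue is given by
\begin{equation}\label{Z}
\frac1Z-1=\frac{\lambda}{\pi\sqrt{2p_\star}}\int_0^\infty\frac{X^{-1/2}\,dX}{t+5+X-6X^{1/6}}
\;\xrightarrow{\,t\ll1\,}\;\lambda\sqrt{\frac{6}{5p_\star t}}\simeq\frac{2.61\,\cP^{2/5}}{\sqrt t},
\end{equation}
where we used that the denominator is $t+\frac5{12}(X-1)^2$ near its minimum. Quasiparticles survive at every fixed $t>0$. The remaining window, $t\to0$ at fixed $\cP$, involves a ring of overdamped modes at a generic wavevector. Brazovskii's mechanism may make the transition first order there~\cite{brazovskii,AIM}, and we do not decide that question.

\emph{Higher orders.}
We now verify that no other diagram competes when $\delta$ is small. Take a contribution to $\Pi$ built from dressed lines, with $n$ independent pair momenta and $f$ fermion loops. It has $n+f-1$ internal pair lines. Every fermion loop has at least four legs, so $f\le n$.

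Suppose first that all the fermion energies are of one order, which we take as the unit, and that the pair frequencies are of order $\Omega\lesssim1$. A pair line with transverse momentum $q_\perp\gtrsim1$ has $p\sim q_\perp^2$, so Eq.~(\ref{wedge}) gives
\[
D\lesssim(\delta\,q_\perp+\Omega/q_\perp)^{-1}.
\]
Choose $f-1$ pair lines that join the fermion loops into a tree. Each of them confines the relative direction of the two loops that it joins to a range $1/q_\perp$, since $x\lesssim1$ on both. It therefore contributes $D/q_\perp\lesssim1/\Omega$. Each of the other $n$ lines is integrated over, and contributes $\lambda\Omega q_\perp D\lesssim\lambda\Omega/\delta$. Since $f\le n$, the diagram is at most of order
\begin{equation}
(\lambda/\delta)^n,
\end{equation}
up to logarithms. The same count applies to $\Sigma/\omega$.

Alternatively, the fermions in a subdiagram with $\ell$ pair legs may have the larger energy $q_\perp^2$. A one-dimensional loop scales as the power $2-\ell$ of the energy, and its direction now has a range $q_\perp$. The subdiagram then contributes $q_\perp^{5-2\ell}$ in place of $1/q_\perp$. Because $\ell$ is even, this is a gain only for $\ell=2$. These are precisely the insertions in the pair line that Eqs.~(\ref{eqdelta}) and (\ref{eqgamma}) sum.

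We have kept $n=1$, so the omitted diagrams are smaller by powers of $\lambda/\delta$. This parameter is of order $\cP^{1/2}$ near $d_c$. In two dimensions $\delta\sim\sqrt{p_\star}$, and it is of order $\cP^{2/5}$.

\emph{Unequal masses.}
A fixed mass ratio does not change these results. Write $1/v_{F,a}=(1+\beta)/v_F$ and $1/v_{F,b}=(1-\beta)/v_F$, with $|\beta|<1$. After the fields are rescaled, Eqs.~(\ref{bubble})--(\ref{Sigma}) hold with $x\to x+i\beta\Omega$, and with $k\to k\mp i\beta\omega$ for the two species. These shifts can be undone together by moving the contours. No fermion pole is crossed, because $|\beta|<1$. No pole of $D$ is crossed either, because $[-p+i(1+\beta)\Omega]^\alpha+[-p-i(1-\beta)\Omega]^\alpha$ has positive real part for $\Omega\ne0$ and $\alpha\le1/2$.

To conclude, weak polarization makes the onset of LOFF pairing a large-$N$ problem. This has allowed us to follow its non-Fermi liquid fixed point from near one dimension to the end of its existence. The fixed point has $z>1$ throughout, and it annihilates at $d_c\simeq2-(2/\pi)\sqrt\cP$, where $\eta\simeq\sqrt\cP/\pi$. The two-dimensional gas at small $\cP$ always lies beyond this point, and its pairing fluctuations peak at a wavevector larger than the Fermi surface mismatch. The strongly polarized gas is outside the reach of the expansion.

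\end{document}
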